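\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wri}{\mathrm{wr}}
\newcommand{\ebb}{e_{\mathrm{bb}}}

\title{A direct construction of crossing change maps on instanton cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imori, Sano, Sato and Taniguchi proved that Kronheimer and Mrowka's spectral sequence intertwines the maps which an immersed cobordism induces on Khovanov homology and on singular instanton homology. We give a shorter deduction of this theorem from its embedded case. The map for a double point is built at the crossing itself: we leave that crossing unresolved, change it in a blow-up, and resolve it again. The filtration bounds then follow from one index inequality, and the Khovanov map is recognized from a computation for diagrams with one crossing.
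\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compatibility theorem for immersed cobordisms}

Let $L\subset\R^3$ be an oriented link with diagram $D$. Kronheimer and Mrowka \cite{KM11b} constructed a complex $\CKh^\sharp(D)$ over $\Z$, the \textit{instanton cube complex}, which computes the singular instanton homology $I^\sharp(L)$. It carries two decreasing filtrations $h$ and $q$ \cite{KM14}. The $E^1$-term for $h$ is the Khovanov complex $\CKh(D^*)$ of the mirror diagram, so there is a spectral sequence
\[
    \Kh(L^*)\Rightarrow I^\sharp(L).
\]
A map has \textit{order $\geq(s,t)$} if it raises $h$ by at least $s$ and $q$ by at least $t$.

For an embedded cobordism, the map on $I^\sharp$ was lifted to a filtered map in \cite{KM14}. Baldwin, Hedden and Lobb \cite{BHL19} extended the Khovanov cobordism map to the later pages, with coefficients in $\Z/2$. Imori, Sano, Sato and Taniguchi \cite{ISST1} then found a single filtered map which induces both.

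The sequel \cite{ISST2} treats \textit{normally immersed} cobordisms $S\subset[0,1]\times\R^3$, which may have transverse double points and need not be orientable. Here $I^\sharp(S)$ is the map of the proper transform of $S$ in the blow-up at the double points \cite{KM11a,KM13}. On the Khovanov side, one presents $S$ by a movie and defines $\Kh^\low$ as a composite. Reidemeister and Morse moves give the usual maps \cite{BN05}, and each crossing change gives the map $f_0$ recalled in Section~\ref{sec:kh}. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thm}[{\cite[Theorem 1.1]{ISST2}}]\label{thm:main}
Let $S$ be a normally immersed cobordism from $L$ to $L'$ with $s_+$ positive double points, and let $D,D'$ be diagrams of $L,L'$. Then some chain map
\[
    \phi^\sharp_S\colon\CKh^\sharp(D)\to\CKh^\sharp(D')
\]
has the following three properties.
\begin{enumerate}
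\item Its order is $\geq\bigl(\tfrac12 S\cdot S-2s_+,\ \chi(S)+\tfrac32 S\cdot S-6s_+\bigr)$.
\item On the $E^2$-term of the $h$-filtration it induces $\pm\Kh^\low(S^*)\colon\Kh(L^*)\to\Kh(L'^*)$.
\item On homology it induces $I^\sharp(S)\colon I^\sharp(L)\to I^\sharp(L')$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:conv}
We orient the frames of the movie, compatibly across each crossing change, and compatibly with $S$ if $S$ is oriented. A double point is positive if it turns a negative crossing into a positive one. If $e(S)$ is the normal Euler number relative to the Seifert framings, then
\[
    S\cdot S=e(S)+2(s_+-s_-).
\]
This is the intersection number of $S$ with a push-off. It is additive and vanishes for oriented $S$. In \cite[Remark 4.2]{ISST2} the symbol $S\cdot S$ is described as $e(S)$ alone, but the orders computed in \cite[Lemma 4.8]{ISST2} are those of the normalization above. The second term is necessary: the product cobordism of the unknot with one negative twist has $e=2$ and induces the identity, which does not raise $h$.
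\end{rem}

\subsection{Outline of the proof and relation to earlier work}

For embedded $S$, Theorem~\ref{thm:main} is \cite[Theorem 1.1]{ISST1}, where (3) is understood up to sign. Like \cite{ISST2}, we take this case as known. We apply it only to the parts of the movie between double points, and we use no result of \cite{ISST2}.

The problem is therefore to treat one crossing change. In \cite{ISST2} it is factored into the birth of a Hopf link in a blow-up, two saddles and a Reidemeister~II move. That argument computes the instanton complexes of the Hopf link and its partial resolutions, and estimates the $q$-filtration over six families of metrics. It then separates the Hopf link from the diagram by excision and tensor products of spectral sequences, and compares the result with a description of $f_0$ through the Khovanov homology of the Hopf link.

None of these steps is needed if one works at the crossing $x$ being changed. Let $\bC_2$ and $\bC_2'$ be the cube complexes of $D$ and $D'$ in which $x$ is left unresolved. Our map is a composite
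\[
    \CKh^\sharp(D)\xrightarrow{\ \text{unresolve }x\ }\bC_2
    \xrightarrow{\ \text{change }x\ }\bC_2'
    \xrightarrow{\ \text{resolve }x\ }\CKh^\sharp(D').
\]
It induces the right map on homology by construction. Every vertex of $\bC_2$ is a diagram with one crossing, hence an unlink, and this gives the other two properties. The index formula for unlinks bounds the order. At each vertex, the leading term is either zero or a merge followed by a twist move and a split. The signs that remain are forced by the chain map condition.

The pattern of dropping crossings, moving the link and adding the crossings back is the one Kronheimer and Mrowka use for Reidemeister moves \cite{KM14}. Our middle map is modeled on their map for an isotopy \cite[Section 5]{KM14}, and our estimate is their index argument. The use of the twist move to evaluate a leading term also appears, for the Hopf link, in \cite[Section 4]{ISST2}.

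\medskip
\noindent\textbf{Organization}.
Section~\ref{sec:kh} recalls $f_0$ and characterizes it up to sign. Section~\ref{sec:inst} states the facts we quote from instanton theory, constructs the crossing change map, and proves Theorem~\ref{thm:main}.

\section{Crossing change maps on Khovanov homology}\label{sec:kh}

\subsection{The map $f_0$}

From now until Section~\ref{sec:proof}, $D$ is an oriented diagram with crossing set $N\sqcup\{x\}$, and $D'$ is obtained from it by changing $x$. For $v\in\{0,1\}^N$ and $i\in\{0,1\}$, let $D_{v,i}$ be the resolution given by $v$ on $N$ and by $i$ at $x$. Thus $D'_{v,1}=D_{v,0}$ and $D'_{v,0}=D_{v,1}$.

Put $V=\Z[X]/(X^2)$, with Khovanov's multiplication $m$ and comultiplication $\Delta$. Let $V(D_{v,i})$ be the tensor product of one copy of $V$ for each circle. We index the complex of the mirror by the resolutions of $D$:
\[
    \CKh(D^*)=\bigoplus_{v,i}V(D_{v,i}).
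\]
The differential then lowers one coordinate from $1$ to $0$, by $\pm m$ or $\pm\Delta$.

Let $a$ and $b$ be the two arcs of $D_{v,0}$ near $x$, and let $X_a,X_b$ denote multiplication by $X$ on the circles containing them. We call $v$ \textit{separating} if these circles are different. The chain map
\[
    f_0\colon\CKh(D^*)\to\CKh(D'^*)
\]
vanishes on each $V(D_{v,1})$ and has the blocks
\[
    f_{0,v}=\pm(X_a-X_b)\colon V(D_{v,0})\to V(D'_{v,1}).
\]
The signs depend on the sign assignments of the two cubes. Note that $f_{0,v}=0$ unless $v$ is separating. This map goes back to Ito and Yoshida \cite{IY}; related maps appear in \cite{Ali19,AD19}.

\subsection{A characterization of $f_0$}

\begin{lem}\label{lem:connected}
Any two separating states are joined by a path of edges of $\{0,1\}^N$ which passes only through separating states.
\end{lem}

\begin{proof}
Give $D$ the checkerboard coloring in which the strip between $a$ and $b$ is white. Each $D_{v,0}$ inherits a coloring. Let $R_a,R_b$ be its black regions adjacent to $a,b$. A circle borders exactly one black region, so $R_a=R_b$ if $v$ is not separating. If $v$ is separating, the circle through $a$ has $R_a$ on one side, and the strip, $b$ and $R_b$ on the other. So $v$ is separating if and only if $R_a\neq R_b$.

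At each crossing of $N$, one smoothing joins the two black corners and the other does not. Switching from the first to the second can only cut black regions apart, so it takes separating states to separating states. Such switches lead from every state to the one in which no black corners are joined.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $g\colon\CKh(D^*)\to\CKh(D'^*)$ be a chain map whose only nonzero blocks are maps
\[
    g_v=\pm X_a\pm X_b\colon V(D_{v,0})\to V(D'_{v,1}),
\]
one for each separating $v$, with arbitrary signs. Then $g=\pm f_0$.
\end{prop}

\begin{proof}
Let $v$ be separating. The edge from $D'_{v,1}$ to $D'_{v,0}$ merges the circles through $a$ and $b$. Since $g$ has no component in $V(D'_{v,0})$, the chain map condition gives $mg_v=0$. Hence $g_v=\epsilon_vf_{0,v}$ with $\epsilon_v=\pm1$.

Now let $v\to v'$ be an edge between separating states, with edge map $d\colon V(D_{v,0})\to V(D_{v',0})$. Comparing the chain map conditions for $g$ and $f_0$ gives
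\[
    (\epsilon_v-\epsilon_{v'})\,f_{0,v'}\,d=0.
\]
If $d$ is a merge, then $d(1)=\pm1$. If it is a split, then $d(1)=\pm(X_c+X_{c'})$, where $c,c'$ are the two new circles. These are not the pair of circles through $a$ and $b$, because $v$ is separating. In both cases $(X_a-X_b)\,d(1)\neq0$, so $\epsilon_v=\epsilon_{v'}$. By Lemma~\ref{lem:connected}, $\epsilon_v$ is constant.
\end{proof}

\section{Crossing change maps on instanton cube complexes}\label{sec:inst}

\subsection{Statement of the result}

Let $S\colon L\to L'$ be the trace of the crossing change from $D$ to $D'$, and let $n_\pm$ count positive and negative crossings. Put $\delta=n_-(D')-n_-(D)$. Thus $\delta=-1$ for a positive double point and $\delta=1$ for a negative one.

\begin{thm}\label{thm:cc}
There is a chain map $\phi\colon\CKh^\sharp(D)\to\CKh^\sharp(D')$ of order $\geq(\delta-1,\,3\delta-3)$ which induces $\pm I^\sharp(S)$ on homology and $\pm f_0$ on the $E^1$-term of the $h$-filtration.
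\end{thm}

\subsection{Review of instanton cube complexes}

Everything in this subsection is due to Kronheimer and Mrowka. Primes will denote the corresponding objects for $D'$.

Each crossing $c$ lies in a small ball $B_c$. For $u\in\Z^{N\sqcup\{x\}}$, let $L_u$ be the link which has the $0$-smoothing, the $1$-smoothing or the original crossing in $B_c$, according as $u(c)\equiv0,1,2\pmod 3$. Let $C_u$ be the Floer complex computing $I^\sharp(L_u)$, with metrics and perturbations depending only on $u$ modulo $3$. Lowering $u(c)$ by one corresponds to attaching a band in $B_c$. We write $|u|$ for the sum of the coordinates.

Suppose that every coordinate of $w-u$ is $0$, $1$ or $2$, and put $k=|w-u|$. Then there is a map $f_{wu}\colon C_w\to C_u$. Apart from the sign $(-1)^{k(k-1)/2+|w|}$, it is the Floer differential if $k=0$. If $k>0$, it is the count of instantons on the cobordism with $k$ bands over a family of metrics $\breve G_{wu}$ of dimension $k-1$. In particular it is the cobordism map of the band if $k=1$. By \cite[Proposition 3.2]{KM14},
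\begin{equation}\label{eq:cube}
    \sum_{w\geq t\geq u}f_{tu}f_{wt}=0 .
\end{equation}

For a set $M$ of crossings, let $\bC(M)$ be the sum of those $C_u$ for which $u\in\{0,1\}$ on $M$ and $u=2$ elsewhere. Its differential $d$ is the sum of the $f_{wu}$. So $\bC(\varnothing)$ computes $I^\sharp(L)$, and $\bC(N\sqcup\{x\})=\CKh^\sharp(D)$. For $c\notin M$, let
\[
    \alpha_c\colon\bC(M)\to\bC(M\cup\{c\})
\]
be the sum of all the $f_{wu}$ between these complexes. It anticommutes with $d$ by \eqref{eq:cube}, and it induces an isomorphism on homology \cite[Proposition 6.11]{KM11b}. The homology of $\bC(M)$ is identified with $I^\sharp(L)$ by composing these maps. Up to sign, the order of the crossings is irrelevant. Indeed, if $H$ is the sum of the $f_{wu}$ from $\bC(M)$ to $\bC(M\cup\{c,c'\})$, then \eqref{eq:cube} reads
\[
    \alpha_c\alpha_{c'}+\alpha_{c'}\alpha_c+dH+Hd=0.
\]
We may therefore resolve $x$ last.

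For $v\in\{0,1\}^N$ and $i\in\{2,1,0,-1\}$, the link $L_{v,i}$ has a diagram with at most one crossing, so it is an unlink. As in \cite[Section 2]{KM14}, we choose small perturbations for which $C_{v,i}$ has zero differential. It then has a Morse grading $Q$. For $i\in\{0,1\}$, the filtrations of $\CKh^\sharp(D)$ are given on $C_{v,i}$ by
\begin{equation}\label{eq:hq}
    h=-|v|-i+n_-,\qquad q=Q-|v|-i-n_++2n_- .
\end{equation}
We need four facts about unlinks.

\begin{enumerate}
\setlength{\itemsep}{.4em}
\item[(U1)] \textit{Bases} \cite[Section 8]{KM11b}. An orientation of an $r$-component unlink determines an isomorphism of its instanton homology with $V^{\otimes r}$. The elements $1,X\in V$ have different $\Z/4$-gradings. Up to sign, oriented isotopies act as the identity, and the standard oriented merge and split act as $m$ and $\Delta$. A union of self-cobordisms of the components, lying in separate balls, acts factor by factor. Orienting every resolution by a checkerboard coloring gives the identification $E^1(\CKh^\sharp(D))=\CKh(D^*)$.

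\item[(U2)] \textit{The skein triangle} \cite[Section 7]{KM11b}, \cite[Section 6]{KM14}. As a map from $C_{v,2}$ to $C_{v,-1}=C_{v,2}$,
\[
    f_{(v,1)(v,-1)}\,f_{(v,2)(v,1)}+f_{(v,0)(v,-1)}\,f_{(v,2)(v,0)}=\pm\id .
\]

\item[(U3)] \textit{The twist move} \cite[Proposition 5.2]{KM11a}, \cite[Section 3.1]{KM13}. Adding a negative twist to an oriented cobordism between unlinks does not change its map, up to sign.\footnote{The references use local coefficients. The complexes of unlinks are free with zero differential, so the equality specializes to $\Z$.}

\item[(U4)] \textit{The index inequality} \cite[Section 2]{KM14}. Let $\Sigma$ be an embedded cobordism between unlinks, in $[0,1]\times S^3$ or in a blow-up of it. The count of instantons over a family of metrics $G$ raises $Q$ by at least
\[
    \chi(\Sigma)+\tfrac12\,\Sigma\cdot\Sigma+\dim G .
\]
\end{enumerate}

To explain (U4), the dimension formula of \cite[Section 2]{KM14} shows that an isolated instanton of action $\kappa$ raises $Q$ by exactly $8\kappa+\chi(\Sigma)+\frac12\Sigma\cdot\Sigma+\dim G$, and $\kappa\geq0$ for small perturbations. It is stated there for $[0,1]\times S^3$. It is derived from \cite[Lemma 2.11]{KM11b}, in which the four-manifold enters only through the sum of its Euler characteristic and signature, and blowing up preserves that sum. We use finitely many families and take the perturbations small enough for all of them.

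\subsection{Construction of the map}

Put $\bC_i=\bigoplus_{v\in\{0,1\}^N}C_{v,i}$, with the differential given by the $f_{wu}$. Thus $\bC_2=\bC(N)$, and $\CKh^\sharp(D)=\bC_1\oplus\bC_0$ as groups. A map between such sums is \textit{triangular} if its block from $v$ to $v'$ vanishes unless $v\geq v'$.

\begin{lem}\label{lem:T}
There is a triangular chain map $T\colon\bC_2\to\bC'_2$ which induces $\pm I^\sharp(S)$ on homology. Its block $T_{vv'}$ counts instantons over a family of dimension $|v-v'|$, on the cobordism formed by the $|v-v'|$ bands and the blown-up crossing change. In particular, $T_{vv}$ is $\pm$ the map of the crossing change $L_{v,2}\to L'_{v,2}$.
\end{lem}

\begin{proof}
Let $Z$ be the blow-up of $\R\times B_x$ at the double point, with the proper transform as its singular set. Give $Z$ an orbifold metric which is cylindrical on its two ends and near $\R\times\partial B_x$. We treat $Z$ as one more band. That is, we replace the $x$-coordinate by a coordinate $*\in\{1,0\}$. The value $1$ stands for the crossing of $D$, the value $0$ for that of $D'$, and the step between them is $Z$. The other coordinates range over $\{0,1,2\}$.

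We check that \eqref{eq:cube} holds for this lattice. In \cite[Sections 6.1 and 7.2]{KM11b}, $\breve G_{wu}$ is a product of families, one for each ball in which $w$ and $u$ differ, divided by simultaneous translation. To $B_x$ we assign the family $\R$ which translates $Z$, exactly as for a single band. No neck is stretched inside $Z$. So the compactified family has the same codimension-one faces as if $Z$ were a band:
\begin{itemize}
\item For each $w>t>u$ there is a face $\breve G_{wt}\times\breve G_{tu}$, on which the cobordism is cut along $S^3$. It contributes $f_{tu}f_{wt}$.
\item For each $c\in N$ with $w(c)-u(c)=2$ there is a face on which a summand $(S^4,\R P^2)$ in $\R\times B_c$ is pulled off. It contributes zero by the argument of \cite[Section 7.2]{KM11b}, which concerns only that summand.
\end{itemize}
Breaking at the two ends contributes the terms $t=w$ and $t=u$. The compactness and gluing results used here \cite[Section 3.9]{KM11b} allow any oriented four-manifold, and their signs depend only on the dimensions of the families. The orientations given on $*=1$ and on $*=0$ extend consistently, as in \cite[Lemmas 6.1 and 6.2]{KM11b}: choose them on the $*$-edge at $v=0$, and compatibility with composition determines the rest. This proves \eqref{eq:cube}.

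For $M\subset N$, let $T_M\colon\bC(M)\to\bC'(M)$ be the sum of the maps $f_{wu}$ from $*=1$ to $*=0$. The factor $(-1)^{|w|}$ negates the differential on $*=1$, so \eqref{eq:cube} says that $T_M$ is a chain map. Letting the coordinate $c\in N\setminus M$ also drop from $2$, the same identity says that $T_{M\cup\{c\}}\alpha_c$ and $\alpha'_cT_M$ agree on homology up to sign. Now $\pm T_\varnothing$ is the chain map defining $I^\sharp(S)$. By induction on $M$, the map $T=T_N$ induces $\pm I^\sharp(S)$.
\end{proof}

Write $\alpha=\alpha_x\colon\bC_2\to\CKh^\sharp(D)$, and let $\beta\colon\CKh^\sharp(D)\to\bC_{-1}$ be the sum of all the $f_{wu}$ between these complexes. Both maps are triangular, and both anticommute with the differentials by \eqref{eq:cube}. So
\[
    \Theta=\beta\alpha\colon\bC_2\to\bC_{-1}
\]
is a triangular chain map. Its diagonal blocks are $\pm\id$ by (U2), so it has a triangular inverse. We define
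\[
    \phi=\alpha'\,T\,\Theta^{-1}\beta\colon\CKh^\sharp(D)\to\CKh^\sharp(D').
\]
Two of the four factors anticommute with the differentials and the other two commute, so $\phi$ is a chain map. Moreover $\phi\alpha=\alpha'T$. By Lemma~\ref{lem:T}, $\phi$ induces $\pm I^\sharp(S)$ on homology.

\subsection{Computing the order}

\begin{lem}\label{lem:order}
The map $\phi$ has order $\geq(\delta-1,\,3\delta-3)$. The only blocks which raise $h$ by exactly $\delta-1$ are those from $C_{v,0}$ to $C'_{v,1}$.
\end{lem}

\begin{proof}
By \eqref{eq:hq}, the block of $\phi$ from $C_{v,i}$ to $C'_{v',j}$ raises $h$ by $|v-v'|+(i-j)+\delta$. Since $v\geq v'$ and $i-j\geq-1$, the assertions about $h$ follow.

For $q$, let $\wri\in\{0,\pm1\}$ be the writhe of the diagram of $L_{v,i}$ or $L'_{v,i}$, and grade the corresponding complex by
\[
    p=Q+\tfrac12\wri-|v| .
\]
For a cobordism $\Sigma$ between two of these links, let $\ebb(\Sigma)$ be the normal Euler number relative to the blackboard framings. Then $\Sigma\cdot\Sigma=\ebb(\Sigma)+\wri_{\mathrm{in}}-\wri_{\mathrm{out}}$. So by (U4), a block from $v$ to $v'$ which counts instantons on $\Sigma$ over $G$ raises $p$ by at least
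\begin{equation}\label{eq:p}
    |v-v'|+\chi(\Sigma)+\dim G+\tfrac12\,\ebb(\Sigma).
\end{equation}

The number $\ebb$ is a sum of local contributions. A band can be oriented locally, and its contribution is then the change in writhe. For the step $1\to0$ this is $0$. The step $2\to1$ removes a negative crossing and the step $0\to-1$ creates a positive one, so each contributes $1$. The crossing change preserves the blackboard framing, and blowing up lowers the Euler number of each of its two sheets by one, so it contributes $-2$. Thus \eqref{eq:p} gives the following bounds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{block of} & \chi+\dim G & \ebb & \text{raises $p$ by at least}\\ \hline
\alpha,\ \alpha',\ \beta & -1 & 1 & |v-v'|-\frac12\\
T & 0 & -2 & |v-v'|-1
\end{array}
\]
An off-diagonal block of $\Theta=\beta\alpha$ therefore raises $p$ by at least $|v-v'|-1\geq0$, and the diagonal blocks are $\pm\id$. So $\Theta$ does not lower $p$. Neither does $\Theta^{-1}$, which is a finite sum of products of these blocks. Hence $\phi$ raises $p$ by at least $-\frac12-1-\frac12=-2$.

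The vertices of $\CKh^\sharp(D)$ and $\CKh^\sharp(D')$ have writhe zero. By \eqref{eq:hq}, the block from $C_{v,i}$ to $C'_{v',j}$ raises $q$ by at least $-2+(i-j)+3\delta\geq3\delta-3$.
\end{proof}

\subsection{Computing the $E^1$-term}

By Lemma~\ref{lem:order}, $\phi$ induces a chain map $g\colon\CKh(D^*)\to\CKh(D'^*)$ on $E^1$, consisting of the blocks $g_v\colon C_{v,0}\to C'_{v,1}$ of $\phi$. All four factors of $\phi$ are triangular, and the diagonal blocks of $\Theta^{-1}$ are $\pm\id$. So $g_v$ is, up to sign, the map on $I^\sharp$ of the composite
\begin{equation}\label{eq:three}
    L_{v,0}\xrightarrow{\ \text{band}\ }L_{v,2}
    \xrightarrow{\ \text{crossing change}\ }L'_{v,2}
    \xrightarrow{\ \text{band}\ }L'_{v,1}=L_{v,0},
\end{equation}
where the first band is the step from $L_{v,0}$ to $L_{v,-1}=L_{v,2}$.

\begin{lem}\label{lem:vertex}
If $v$ is separating, then $g_v=\pm X_a\pm X_b$. Otherwise $g_v=0$.
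\end{lem}

\begin{proof}
Suppose that $v$ is not separating. Then $f_{(v,1)(v,0)}$ is a merge map, so it is surjective. The vertex differentials vanish, so \eqref{eq:cube} gives $f_{(v,0)(v,-1)}f_{(v,1)(v,0)}=0$. Hence the first band in \eqref{eq:three} induces zero.

Suppose that $v$ is separating. Lift all circles other than those through $a$ and $b$ out of the plane. One of the two remaining circles, say the one through $b$, bounds a planar disk which misses the other. Shrink this disk. These isotopies apply to all of \eqref{eq:three} at once. Afterwards $x$ is the crossing of a small kink, and the two bands are the half-twisted bands which attach and detach a small circle.

Take the checkerboard orientation of $L_{v,0}$ and reverse it on the small circle. Then \eqref{eq:three} is an oriented cobordism. Turning the small circle over shows that the two bands are isotopic to the standard merge and split. The oriented smoothing at $x$ is the $0$-smoothing, so the kink of $L_{v,2}$ is positive. Changing the crossing of a positive kink is a negative twist move applied to an isotopy. By (U1) and (U3), in the basis determined by this orientation,
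\[
    g_v=\pm\Delta m=\pm(X_a+X_b).
\]

It remains to return to the checkerboard basis. The change of basis is the map of an isotopy which turns one component of the standard unlink over. By (U1), it acts only on the factor of $b$, by an automorphism of $V$ preserving the $\Z/4$-grading. Up to sign this is $1\mapsto1$, $X\mapsto\pm X$. Conjugating by it fixes $X_a$ and sends $X_b$ to $\pm X_b$.
\end{proof}

By Lemma~\ref{lem:vertex} and Proposition~\ref{prop:rigid}, $g=\pm f_0$. This completes the proof of Theorem~\ref{thm:cc}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Cut a movie for $S$ into embedded cobordisms and single crossing changes. Assign to each embedded piece the map of \cite[Theorem 1.1]{ISST1}, and to each crossing change the map of Theorem~\ref{thm:cc}. Let $\phi^\sharp_S$ be the composite.

A crossing change has $\chi=0$ and $S\cdot S=0$. Its map has order $\geq(-2,-6)$ if the double point is positive, and $\geq(0,0)$ if it is negative. So every piece satisfies the bound in (1), and that bound is additive. On $E^2$, the pieces induce the maps whose composite defines $\Kh^\low(S^*)$, up to sign, which gives (2). On homology, the composition law for $I^\sharp$ shows that $\phi^\sharp_S$ induces $\pm I^\sharp(S)$. Replacing $\phi^\sharp_S$ by its negative if necessary gives (3). \qed

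\end{document}
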